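\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large deviations from the submean inequality]{Determinantal point
processes on complex manifolds: large deviations from the submean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's large deviation principle for the
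determinantal point processes attached to an ample line bundle and a
Bernstein--Markov measure with non-pluripolar support. The proof rests on one
estimate, obtained from the submean inequality for holomorphic functions. It
yields both the limit of the free energy and a quadratic lower bound for its
increments. The large deviation principle, with the pluricomplex energy as rate
functional and the equilibrium measure as unique minimizer, then follows by a
change of measure. From pluripotential theory we use only regularization, the
boundedness of extremal functions and the monotone continuity of the
Monge--Amp\`ere operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic sections of the $k$th power of an ample line bundle $L$ over a
compact complex manifold $X$ determine a random configuration of $N_k$ points on
$X$. It models a gas of free fermions in a strong magnetic field, and on the
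Riemann sphere it includes the eigenvalues of the classical unitarily invariant
random matrices. Berman \cite{Ber14} proved that, informally,
\[
\mathrm{Prob}\Big(\frac1{N_k}\sum_i\delta_{x_i}\approx\mu\Big)\approx
e^{-kN_kH(\mu)},
\]
where $H$ is the pluricomplex energy, normalized so that its minimum is zero.
The purpose of this paper is to give a simpler proof of this theorem, under the
same hypotheses.

We first describe the idea. The main difficulty in dimension $n>1$ is to control
how the free energy of the gas responds when a potential $\psi$ of positive
curvature is perturbed to $\psi+tu$. The perturbation may destroy positivity,
and the usual remedy is to study the plurisubharmonic envelope of $\psi+tu$. We
use instead that the submean inequality bounds the density of particles from
above by the volume form of \emph{any} K\"ahler form dominating the curvature.
One can choose such a form with normalized volume $1+O(t)$. Since the density has
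mass one, it is then within $O(t)$ of the Monge--Amp\`ere measure of $\psi$, with
a constant that does not depend on $\psi$. This uniformity lets us pass to
arbitrary non-pluripolar sets by a monotone limit.

\subsection{The geometric setup}

Let $X$ be a compact connected complex manifold of dimension $n\ge1$ and $L\to X$
an ample line bundle. Fix a smooth metric $\|\cdot\|$ on $L$ whose normalized
curvature $\theta$ is a K\"ahler form, and put
\[
V:=\int_X\frac{\theta^n}{n!},\qquad dV:=\frac{\theta^n}{n!V},\qquad
N_k:=\dim H^0(X,kL),\qquad r_k:=kN_k.
\]
By the asymptotic Riemann--Roch theorem $N_k=Vk^n+o(k^n)$, so that
$r_k\sim Vk^{n+1}$. We always take $k$ so large that $N_k>0$.

The data of the process are a probability measure $\nu$ on $X$, with support
$K$, and a continuous metric $\|\cdot\|^2e^{-\phi}$ on $L$, where
$\phi\in C^0(X)$. Only $\phi|_K$ matters, so a metric which is continuous only on
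$K$ is covered by extending $\phi|_K$. For $s\in H^0(X,kL)$ write
\[
\|s\|^2_{\nu,k\phi}:=\int_X\|s\|^2e^{-k\phi}\,d\nu .
\]
Fix a basis $(\Psi_i)$ of $H^0(X,kL)$ which is orthonormal for
$\|\cdot\|_{dV,0}$. Let $\Lambda_k^\phi$ be the push-forward of the measure
\begin{equation}\label{eq:process}
\frac1{N_k!}\,\big\|\det(\Psi_i(x_j))\big\|^2\,
e^{-k(\phi(x_1)+\dots+\phi(x_{N_k}))}\,\nu^{\otimes N_k}
\end{equation}
under the map $(x_1,\dots,x_{N_k})\mapsto N_k^{-1}\sum_i\delta_{x_i}$ from
$K^{N_k}$ to the space $\cP(K)$ of probability measures on $K$. If $K$ is
non-pluripolar, no non-zero section vanishes on $K$, and $\Lambda_k^\phi$ has
positive mass (see \eqref{eq:gram}). The law of the empirical measure of the
determinantal process is then
\[
\Gamma_k^\phi:=\Lambda_k^\phi\big/\Lambda_k^\phi(\cP(K)).
\]

As in \cite{Ber14}, $\nu$ has the \emph{Bernstein--Markov property} if for every
$\phi\in C^0(X)$ and every $\epsilon>0$ there is a constant $C$ such that
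\begin{equation}\label{eq:BM}
\sup_K\|s\|^2e^{-k\phi}\le Ce^{\epsilon k}\|s\|^2_{\nu,k\phi}
\qquad\text{for all $k$ and all $s\in H^0(X,kL)$.}
\end{equation}

\subsection{Statement of the main result}

The pluricomplex energy $E$, the functional $\cE$, the Monge--Amp\`ere operator
$\MA$ and the envelope $P_K\phi$ are recalled in Section \ref{sec:energy}. The
following is Theorem 1.1 of \cite{Ber14}.

\begin{thm}[Berman]\label{thm:main}
Let $\nu$ be a probability measure on $X$ with support $K$, and let
$\phi\in C^0(X)$.

\smallskip
\noindent{\rm(a)} Suppose that $K$ is non-pluripolar and that $\nu$ has the
Bernstein--Markov property. Then the laws $\Gamma_k^\phi$ satisfy a large
deviation principle (LDP) on $\cP(K)$ with speed $Vk^{n+1}$ and good rate
functional
\[
H_\phi(\mu):=E(\mu)+\pair{\phi}{\mu}-\cE(P_K\phi).
\]
That is, $H_\phi\ge0$ has compact sublevel sets, and for closed $\cC$ and open
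$\cG$ in $\cP(K)$
\[
\limsup_{k\to\infty}\frac1{r_k}\log\Gamma_k^\phi(\cC)\le-\inf_{\cC}H_\phi,
\qquad
\liminf_{k\to\infty}\frac1{r_k}\log\Gamma_k^\phi(\cG)\ge-\inf_{\cG}H_\phi .
\]
The functional $H_\phi$ vanishes at the equilibrium measure
$\mu_\phi:=\MA(P_K\phi)$ and nowhere else.

\smallskip
\noindent{\rm(b)} With no assumption on $\nu$ or $K$, every closed
$\cC\subset\cP(K)$ satisfies
\[
\limsup_{k\to\infty}\frac1{r_k}\log\Lambda_k^\phi(\cC)\le
-\inf_{\mu\in\cC}\big(E(\mu)+\pair{\phi}{\mu}\big).
\]
\end{thm}

Part (b) is the upper bound for arbitrary measures, in the non-normalized form in
which it is proved in \cite[Section 4]{Ber14}. In Section \ref{sec:norm} we
compare the conventions and show that (b) has to be stated in this form. The
non-compact and $\beta$-deformed variants in \cite{Ber14} are not discussed here.

\subsection{Relations to previous results}

For Hermitian and normal random matrices the LDP goes back to Ben Arous--Guionnet
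\cite{BG} and Ben Arous--Zeitouni \cite{BZ}. In general dimension \cite{Ber14}
contains two proofs. The first uses the equidistribution of Fekete points
\cite{BBW} and the solution of Monge--Amp\`ere equations with finite energy
\cite{BBGZ}. The second uses the abstract G\"artner--Ellis theorem \cite{DZ}.
Bloom and Levenberg \cite{BL} gave further proofs for compact subsets of
$\mathbb{C}^n$.

All of these rely on the two main theorems of Berman--Boucksom \cite{BB}: the
convergence of the free energy, and the differentiability of $\cE\circ P_K$. The
former is derived from Bergman kernel asymptotics. The latter, also in its
shorter proof by Lu--Nguyen \cite{LN}, is derived from the orthogonality relation
$\pair{\phi-P_K\phi}{\MA(P_K\phi)}=0$, which comes from balayage. The shortest
route we know of is thus through Bergman kernel asymptotics, orthogonality,
differentiability and the G\"artner--Ellis theorem. Eum's recent extension to
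Stein manifolds \cite{Eum} follows the same route.

None of the results just mentioned is assumed below. Lemma \ref{lem:submean}
replaces both the Bergman kernel asymptotics and the orthogonality relation, and
a maximization in $\R^m$ replaces the G\"artner--Ellis theorem. Measures of finite
energy and their potentials play no role. Besides Riemann--Roch, the proof quotes
only the three textbook facts (P1)--(P3) of Section \ref{sec:energy}, which the
earlier proofs use as well.

The individual ideas have precedents. Lemma \ref{lem:submean} is a form of
Berman's local holomorphic Morse inequality \cite{Ber04}. That such a bound and a
dimension count give a weak form of the Bouche--Tian theorem \cite{Bou,Tian} is
well known; see \cite{Bern}. Recovering $\cE$ by integrating Bergman measures, and
squeezing a general weighted set between smooth weights, come from \cite{Don,BB}.
The one-sided estimate in Proposition \ref{prop:smooth} is a counterpart of Yuan's
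arithmetic version of Siu's inequality \cite{Yuan}. Over non-Archimedean fields,
Boucksom--Gubler--Martin \cite{BGM} use Yuan's method to prove differentiability
first and orthogonality afterwards. The lower bound is Cram\'er's change of
measure, combined with the standard quadratic penalization of convex analysis. Our
contribution is to draw the required uniform estimate directly from the submean
inequality and to base the whole proof on it.

\subsection{Organization}

Section \ref{sec:energy} contains the definitions and the quoted facts. The free
energy is estimated in Section \ref{sec:free}, and Theorem \ref{thm:main} is
proved in Section \ref{sec:ldp}. Section \ref{sec:norm} is not needed for the
proof.

\subsection{Notation}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$,
$\theta_v=\theta+dd^cv$ and $\pair{u}{\mu}=\int u\,d\mu$. The \emph{local weight}
$\Phi$ of a metric in a holomorphic frame is defined by requiring the frame to
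have squared length $e^{-\Phi}$; the normalized curvature is $dd^c\Phi$. A
function $v$ is \emph{$\theta$-psh} if its sum with each local weight of
$\|\cdot\|$ is plurisubharmonic and $v\not\equiv-\infty$. For instance
$k^{-1}\log\|s\|^2$ is $\theta$-psh when $0\ne s\in H^0(X,kL)$. The convex set of
K\"ahler potentials is
\[
\cH:=\{\psi\in C^\infty(X):\theta_\psi>0\}.
\]
The space $\cP(K)$ carries the weak topology, in which it is compact, and
$\|\cdot\|_{TV}$ is the total variation norm of measures.

\section{The Monge--Amp\`ere operator, energy and envelopes}\label{sec:energy}

\subsection{The functionals $\cE$ and $E$}

For a bounded $\theta$-psh function $v$ put
\[
\MA(v):=\frac{\theta_v^n}{n!V},\qquad
\cE(v):=\frac1{(n+1)!V}\sum_{j=0}^n\int_Xv\,\theta_v^j\wedge\theta^{n-j},
\]
with products in the sense of Bedford--Taylor. Then $\MA(v)$ is a probability
measure. For $\psi\in\cH$, the binomial expansion of
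$(\tau\theta_\psi+(1-\tau)\theta)^n$ gives
\begin{equation}\label{eq:Eint}
\cE(\psi)=\int_0^1\pair{\psi}{\MA(\tau\psi)}\,d\tau .
\end{equation}
The \emph{pluricomplex energy} \cite{BBGZ} of a probability measure $\mu$ is
\begin{equation}\label{eq:E}
E(\mu):=\sup_{\psi\in\cH}\big(\cE(\psi)-\pair{\psi}{\mu}\big).
\end{equation}
It is lower semicontinuous, being a supremum of continuous functions.

\subsection{Envelopes}

For a compact set $K$ and $\phi\in C^0(X)$ let
\[
Q_K\phi:=\sup\{v: v\text{ is $\theta$-psh and }v\le\phi\text{ on }K\},
\]
and let $P_K\phi$ be its upper semicontinuous regularization. We use the following
standard facts, all of which can be found in the book \cite{GZ}.

\begin{itemize}
\item[(P1)] If $K$ is non-pluripolar, then $P_K\phi$ is a bounded $\theta$-psh
function, equal to $Q_K\phi$ almost everywhere \cite[Chapter 9]{GZ}.
\item[(P2)] Every $\theta$-psh function is the limit of a decreasing sequence in
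$\cH$ \cite{Dem,BK}.\footnote{If the approximants $v_j$ are only smooth and
$\theta$-psh, subtract a constant to make them negative and use $(1-1/j)v_j$.}
\item[(P3)] Let $v_j$ and $v$ be bounded $\theta$-psh functions. If $v_j$
decreases to $v$, or increases to $v$ almost everywhere, then
$\MA(v_j)\to\MA(v)$ weakly and $\cE(v_j)\to\cE(v)$ \cite{BT},
\cite[Chapter 3]{GZ}.
\end{itemize}
For non-pluripolar $K$ we abbreviate
\[
F(\phi):=\cE(P_K\phi),\qquad\mu_\phi:=\MA(P_K\phi).
\]

\begin{lem}\label{lem:approx}
Let $K$ be non-pluripolar and $\phi\in C^0(X)$. There are $\psi_j^\pm\in\cH$ with
$\psi_j^+\ge P_K\phi$ on $X$ and $\psi_j^-<\phi$ on $K$, such that
$\cE(\psi_j^\pm)\to F(\phi)$ and $\MA(\psi_j^\pm)\to\mu_\phi$.
\end{lem}

\begin{proof}
For $\psi_j^+$ apply (P2) and (P3) to $P_K\phi$. Next let
$\cA:=\{\psi\in\cH:\psi<\phi\text{ on }K\}$. Any $\theta$-psh function $v$ with
$v<\phi$ on $K$ lies below a member of $\cA$. Indeed, if $v_j\in\cH$ decreases to
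$v$, the compact sets $K\cap\{v_j\ge\phi\}$ decrease to the empty set and are
therefore eventually empty. Applying this to $v-\epsilon$, for $v$ a competitor in
the definition of $Q_K\phi$, shows that $\sup\cA=Q_K\phi$. Applying it to the
maximum of two members of $\cA$ shows that $\cA$ is directed upwards. As $\cA$
consists of continuous functions, some countable subfamily has the same supremum,
by Lindel\"of's theorem. Hence a sequence $\psi_j^-\in\cA$ increases to $Q_K\phi$,
and (P1) and (P3) apply.
\end{proof}

Testing \eqref{eq:E} on $\psi_j^-$ and letting $j\to\infty$ gives
\begin{equation}\label{eq:dual}
F(\phi)\le E(\mu)+\pair{\phi}{\mu}\qquad
\text{for all }\phi\in C^0(X),\ \mu\in\cP(K).
\end{equation}

\section{Asymptotics of the free energy}\label{sec:free}

\subsection{Free energy and Bergman measures}

Let $G_k(\nu,\phi)$ be the Gram matrix of the basis $(\Psi_i)$ for the Hermitian
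form $\|\cdot\|^2_{\nu,k\phi}$. The \emph{free energy} is
\[
F_k(\nu,\phi):=-\frac1{r_k}\log\det G_k(\nu,\phi)\in(-\infty,+\infty].
\]
In particular $F_k(dV,0)=0$. Expanding the determinant in \eqref{eq:process} gives
the first of the following identities, and the second is immediate from
\eqref{eq:process}:
\begin{equation}\label{eq:gram}
\Lambda_k^\phi(\cP(K))=\det G_k(\nu,\phi)=e^{-r_kF_k(\nu,\phi)},\qquad
d\Lambda_k^{\phi}(\mu)=e^{-r_k\pair{\phi-\phi'}{\mu}}\,d\Lambda_k^{\phi'}(\mu).
\end{equation}
Since the determinant is monotone on positive semidefinite matrices,
\begin{equation}\label{eq:compare}
\|\cdot\|^2_{\nu,k\phi}\le M\|\cdot\|^2_{\nu',k\phi'}
\quad\Longrightarrow\quad
F_k(\nu,\phi)\ge F_k(\nu',\phi')-\frac1k\log M .
\end{equation}
Thus $F_k(\nu,\cdot)$ is non-decreasing in $\phi|_K$ and, when finite,
$1$-Lipschitz for the sup norm.

For $\chi\in C^\infty(X)$ and an orthonormal basis $(s_i)$ for
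$\|\cdot\|_{dV,k\chi}$, set
\[
B_k^\chi(x):=\sum_i\|s_i(x)\|^2e^{-k\chi(x)}
=\sup_{s\neq0}\frac{\|s(x)\|^2e^{-k\chi(x)}}{\|s\|^2_{dV,k\chi}},
\qquad\beta_k^\chi:=\frac{B_k^\chi}{N_k}\,dV .
\]
The \emph{Bergman measure} $\beta_k^\chi$ is a probability measure. The formula
$(\log\det G)'=\operatorname{tr}(G^{-1}G')$ gives, for $u\in C^\infty(X)$,
\begin{equation}\label{eq:deriv}
\frac{d}{d\tau}F_k(dV,\chi+\tau u)=\pair{u}{\beta_k^{\chi+\tau u}}.
\end{equation}

\subsection{The submean inequality}

No positivity is required of $\theta_\chi$ in the next lemma.

\begin{lem}\label{lem:submean}
Let $\chi\in C^\infty(X)$ and let $\alpha$ be a K\"ahler form with
$\theta_\chi\le\alpha$. There are numbers $\epsilon_k\ge0$ tending to zero such
that
\[
\beta_k^\chi\le(1+\epsilon_k)\frac{\alpha^n}{n!V}\qquad\text{on }X .
\]
\end{lem}

\begin{proof}
Given $x\in X$, take holomorphic coordinates $z$ centered at $x$ in which
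$\alpha=dd^c|z|^2$ at $x$. At $x$ we then have $\alpha^n/n!=\pi^{-n}d\lambda$ and
$dV=g\,d\lambda$ for some $g>0$, where $\lambda$ is Lebesgue measure. Let $\Phi$ be
a local weight of $\|\cdot\|^2e^{-\chi}$. Multiplying the frame by the exponential
of a holomorphic polynomial, we may assume that the Taylor polynomial of $\Phi$ of
order two is a Hermitian form. This form is at most $|z|^2$, because
$dd^c\Phi\le\alpha$. Hence
\[
\Phi(0)=0,\qquad\Phi\le|z|^2+C|z|^3,\qquad dV\ge(1-C|z|)\,g\,d\lambda
\qquad\text{for }|z|\le\rho,
\]
and by compactness $C$ and $\rho$ can be taken independent of $x$.

Let $s\in H^0(X,kL)$ be represented by the holomorphic function $f$. The mean of
$|f|^2$ over each sphere centered at $0$ is at least $|f(0)|^2$. On the ball
$|z|\le k^{-2/5}$ we have $k|z|^3\le k^{-1/5}$. Therefore, uniformly in $x$ and
$s$,
\[
\|s\|^2_{dV,k\chi}\ge(1-o(1))\,g\,|f(0)|^2\int_{|z|\le k^{-2/5}}e^{-k|z|^2}d\lambda
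=(1-o(1))\,g\,|f(0)|^2\Big(\frac\pi k\Big)^n .
\]
Since $|f(0)|^2=\|s(x)\|^2e^{-k\chi(x)}$, this says that
$B_k^\chi\,dV\le(1+o(1))k^n\alpha^n/n!$ at $x$. Divide by $N_k\sim Vk^n$.
\end{proof}

Taking for $\alpha$ a large multiple of $\theta$, we get $B_k^\chi\le C_\chi N_k$.
So $\|\cdot\|^2_{\nu,k\chi}\le C_\chi N_k\|\cdot\|^2_{dV,k\chi}$, and by
\eqref{eq:compare}
\begin{equation}\label{eq:anynu}
F_k(\nu,\chi)\ge F_k(dV,\chi)-o(1)
\end{equation}
for every smooth $\chi$ and every probability measure $\nu$.

\subsection{K\"ahler potentials}

The essential point of the following proposition is that $C_u$ does not depend on
$\psi$.

\begin{prop}\label{prop:smooth}
If $\psi\in\cH$, then $F_k(dV,\psi)\to\cE(\psi)$. For each $u\in C^\infty(X)$
there is a constant $C_u$ such that, for all $\psi\in\cH$ and $t\in[0,1]$,
\[
\liminf_{k\to\infty}F_k(dV,\psi+tu)\ge
\cE(\psi)+t\pair{u}{\MA(\psi)}-C_ut^2 .
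\]
\end{prop}

\begin{proof}
Choose $A>0$ with $dd^cu\le A\theta$, and let $\tau\in[0,1]$. The K\"ahler form
$\alpha:=\theta_\psi+A\tau\theta$ dominates both $\theta_\psi$ and
$\theta_{\psi+\tau u}$. By Lemma \ref{lem:submean}, the probability measures
$\MA(\psi)$ and $\beta_k^{\psi+\tau u}$ both lie below
$\sigma_k:=(1+\epsilon_k)\alpha^n/(n!V)$. Each of them is therefore at total
variation distance $\sigma_k(X)-1$ from $\sigma_k$. Since $\alpha$ is cohomologous
to $(1+A\tau)\theta$, we have $\sigma_k(X)\to(1+A\tau)^n$. Hence
\begin{equation}\label{eq:TV}
\limsup_{k\to\infty}\big\|\beta_k^{\psi+\tau u}-\MA(\psi)\big\|_{TV}
\le2\big((1+A\tau)^n-1\big)\le2(1+A)^n\tau .
\end{equation}

For $\tau=0$ this says that $\beta_k^\psi\to\MA(\psi)$ for every $\psi\in\cH$. As
the segment from $0$ to $\psi$ lies in $\cH$, formulas \eqref{eq:deriv} and
\eqref{eq:Eint} and bounded convergence give
\[
F_k(dV,\psi)=\int_0^1\pair{\psi}{\beta_k^{\tau\psi}}\,d\tau
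\longrightarrow\cE(\psi).
\]
Finally,
\[
F_k(dV,\psi+tu)=F_k(dV,\psi)+\int_0^t\pair{u}{\beta_k^{\psi+\tau u}}\,d\tau ,
\]
and the integrand is bounded by $\sup|u|$. Fatou's lemma and \eqref{eq:TV} give
the claim with $C_u=(1+A)^n\sup|u|$.
\end{proof}

\subsection{Bernstein--Markov measures}

\begin{prop}\label{prop:free}
Let $K$ be a non-pluripolar compact set, $\nu$ a probability measure on $K$, and
$\phi\in C^0(X)$. If \eqref{eq:BM} holds for this $\phi$ and all $\epsilon>0$, then
\begin{equation}\label{eq:limit}
F_k(\nu,\phi)\to F(\phi).
\end{equation}
If $\nu$ has the Bernstein--Markov property, then for $u\in C^\infty(X)$ and
$t\in[0,1]$
\begin{equation}\label{eq:key}
F(\phi+tu)\ge F(\phi)+t\pair{u}{\mu_\phi}-C_ut^2 .
\end{equation}
\end{prop}

\begin{proof}
Take $\psi_j^\pm$ from Lemma \ref{lem:approx}. By monotonicity and
\eqref{eq:anynu},
\[
F_k(\nu,\phi+tu)\ge F_k(\nu,\psi_j^-+tu)\ge F_k(dV,\psi_j^-+tu)-o(1).
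\]
Let $k\to\infty$, using Proposition \ref{prop:smooth}, and then let $j\to\infty$.
Since $C_u$ does not depend on $j$, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}F_k(\nu,\phi+tu)\ge F(\phi)+t\pair{u}{\mu_\phi}-C_ut^2 .
\end{equation}

For the opposite bound, let $s\in H^0(X,kL)$ satisfy
$\sup_K\|s\|^2e^{-k\phi}=1$. Then $k^{-1}\log\|s\|^2$ is a competitor in the
definition of $Q_K\phi$, so it is at most $\psi_j^+$ on $X$. By homogeneity and
\eqref{eq:BM}, every section $s$ satisfies
\[
\|s\|^2_{dV,k\psi_j^+}\le\sup_K\|s\|^2e^{-k\phi}\le
Ce^{\epsilon k}\|s\|^2_{\nu,k\phi}.
\]
Now \eqref{eq:compare} and Proposition \ref{prop:smooth} give
$\limsup_kF_k(\nu,\phi)\le\cE(\psi_j^+)+\epsilon$. Letting $j\to\infty$ and
$\epsilon\to0$, and using \eqref{eq:liminf} with $t=0$, proves \eqref{eq:limit}.
Inequality \eqref{eq:key} follows from \eqref{eq:liminf} and from \eqref{eq:limit}
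for the weight $\phi+tu$.
\end{proof}

\section{Proof of the large deviation principle}\label{sec:ldp}

\subsection{The upper bound}

We prove part (b) of Theorem \ref{thm:main}, so here $\nu$ is arbitrary. Let $\cC$
be closed and let $c<\inf_{\mu\in\cC}(E(\mu)+\pair{\phi}{\mu})$ be a real number. By
\eqref{eq:E}, the open sets
\[
\cU_\psi:=\{\mu\in\cP(K):\cE(\psi)+\pair{\phi-\psi}{\mu}>c\},\qquad\psi\in\cH,
\]
cover $\cC$, and by compactness finitely many of them do. By \eqref{eq:gram},
\[
\Lambda_k^\phi(\cU_\psi)=\int_{\cU_\psi}e^{-r_k\pair{\phi-\psi}{\mu}}\,
d\Lambda_k^\psi(\mu)\le e^{-r_k(c-\cE(\psi)+F_k(\nu,\psi))}.
\]
Moreover $F_k(\nu,\psi)\ge\cE(\psi)-o(1)$, by \eqref{eq:anynu} and Proposition
\ref{prop:smooth}. Summing over the finite cover gives
$\limsup_kr_k^{-1}\log\Lambda_k^\phi(\cC)\le-c$, which proves (b).

For the rest of this section we assume the hypotheses of (a). Since
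$\Gamma_k^\phi=e^{r_kF_k(\nu,\phi)}\Lambda_k^\phi$, part (b) and \eqref{eq:limit}
give the upper bound in (a), for every $\phi\in C^0(X)$.

\subsection{The rate functional and its minimizer}

The functional $H_\phi$ is lower semicontinuous on the compact space $\cP(K)$, so
its sublevel sets are compact. It is non-negative by \eqref{eq:dual}. For
$\mu\in\cP(K)$, $u\in C^\infty(X)$ and $t\in[0,1]$, we apply \eqref{eq:dual} to
$\phi+tu$ and then use \eqref{eq:key}:
\[
H_\phi(\mu)\ge F(\phi+tu)-F(\phi)-t\pair{u}{\mu}\ge
t\pair{u}{\mu_\phi-\mu}-C_ut^2 .
\]
If $\mu\ne\mu_\phi$, a suitable $u$ and a small $t$ make the right-hand side
positive. On the other hand, the upper bound with $\cC=\cP(K)$ shows that
$\min H_\phi\le0$. Hence $H_\phi$ has a zero in $\cP(K)$, and this zero can only be
$\mu_\phi$. In particular $\mu_\phi\in\cP(K)$.

The infimum of $H_\phi$ on a closed set not containing $\mu_\phi$ is thus
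positive. By the upper bound, for every $\phi\in C^0(X)$,
\begin{equation}\label{eq:lln}
\Gamma_k^\phi(\cU)\to1\qquad\text{for every open $\cU\subset\cP(K)$ containing
$\mu_\phi$.}
\end{equation}

\subsection{The lower bound}

Let $\cG$ be open and let $\mu\in\cG$ satisfy $h:=H_\phi(\mu)<\infty$. We have to
show that $\liminf_kr_k^{-1}\log\Gamma_k^\phi(\cG)\ge-h$. We will find a weight
whose equilibrium measure lies in $\cG$, and change measure.

Smooth functions are dense in $C^0(X)$. So there is a smooth map
$u\colon X\to\R^m$ such that
\[
\pair{u}{\mu}=0\qquad\text{and}\qquad
\{\sigma\in\cP(K):|\pair{u}{\sigma}|<1\}\subset\cG ,
\]
where $|\cdot|$ is the Euclidean norm. For $a\in\R^m$ put
$f(a):=F(\phi+a\cdot u)-F(\phi)$. Then $f(0)=0$, and $f\le h$ by \eqref{eq:dual}.
Also $f$ is continuous, since $F$ is a limit of $1$-Lipschitz functionals. Fix
$\delta>0$ with $4\delta h<1$, and let $a$ be a point where $f(a)-\delta|a|^2$
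attains its maximum on $\R^m$. Comparison with the origin gives
$\delta|a|^2\le f(a)\le h$.

Set $\phi':=\phi+a\cdot u$ and $b:=\pair{u}{\mu_{\phi'}}$. For $w\in\R^m$ and
$t\in(0,1]$, inequality \eqref{eq:key} at $\phi'$ and the maximality of $a$ give
\[
t\,w\cdot b-C_{w\cdot u}t^2\le f(a+tw)-f(a)\le2\delta t\,w\cdot a+\delta t^2|w|^2 .
\]
Dividing by $t$ and letting $t\to0$, we get $w\cdot b\le2\delta\,w\cdot a$ for all
$w$, that is, $b=2\delta a$. Consequently $|b|^2\le4\delta h<1$ and
$a\cdot b\ge0$. So for any $\epsilon>0$ the open set
\[
\cU:=\{\sigma\in\cG:\pair{a\cdot u}{\sigma}>-\epsilon\}
\]
contains $\mu_{\phi'}$. By \eqref{eq:gram},
\[
\Gamma_k^\phi(\cG)\ge e^{r_k(F_k(\nu,\phi)-F_k(\nu,\phi'))}
\int_{\cU}e^{r_k\pair{a\cdot u}{\sigma}}\,d\Gamma_k^{\phi'}(\sigma)
\ge e^{r_k(F_k(\nu,\phi)-F_k(\nu,\phi')-\epsilon)}\,\Gamma_k^{\phi'}(\cU).
\]
The last factor tends to $1$ by \eqref{eq:lln}. Using \eqref{eq:limit}, we conclude
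that
\[
\liminf_{k\to\infty}\frac1{r_k}\log\Gamma_k^\phi(\cG)\ge-f(a)-\epsilon\ge-h-\epsilon .
\]
As $\epsilon$ is arbitrary, Theorem \ref{thm:main} is proved.\qed

\section{Remarks on normalizations}\label{sec:norm}

\subsection{Comparison of conventions}

In \cite{Ber14} the supremum \eqref{eq:E} is taken over all $\theta$-psh functions
$v$ with $\cE(v)>-\infty$, where $\cE(v)$ is the infimum of $\cE$ over the smooth
$\theta$-psh majorants of $v$. The value is the same: if $v_j\in\cH$ decreases to
$v$, then $\cE(v_j)\ge\cE(v)$ and $\pair{v_j}{\mu}\to\pair{v}{\mu}$.

The reference form in \cite{Ber14} is the curvature $\omega=\theta+dd^c\phi$ of the
given metric. The map $v\mapsto v-\phi$ takes $\theta$-psh functions to
$\omega$-psh functions and changes $\cE$ by an additive constant $c$, which depends
on the normalization. In the notation of that paper,
\[
P_{(K,\omega)}0=P_K\phi-\phi,\qquad
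E_\omega(\mu)=E(\mu)+\pair{\phi}{\mu}+c,\qquad
C(K,\omega):=\inf_{\cP(K)}E_\omega=F(\phi)+c ,
\]
where the last equality holds because $\min H_\phi=0$. Thus $H_\phi$ is Berman's
rate functional $E_\omega-C(K,\omega)$, and $\mu_\phi$ is his equilibrium measure.

Finally, the basis $(\Psi_i)$ in \cite{Ber14} is orthonormal for an auxiliary pair
$(\nu_0,\phi_0)$ satisfying \eqref{eq:BM} on a non-pluripolar set $K_0$. This
multiplies $\Lambda_k^\phi$ by $e^{r_kF_k(\nu_0,\phi_0)}$. By \eqref{eq:limit}, it
adds $\cE(P_{K_0}\phi_0)$ to the right-hand side of (b), which is the constant
appearing there. The factor $1/N_k!$ in \eqref{eq:process} is $e^{o(r_k)}$ and has
no effect.

\subsection{The upper bound for arbitrary measures}

For a general measure with non-pluripolar support, part (b) cannot be replaced by
the upper bound for $\Gamma_k^\phi$ with rate $H_\phi$. Take $X=\mathbb{P}^1$,
$L=\mathcal{O}(1)$, and a metric whose weight in the affine chart vanishes on
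$|z|\le2$. Let $\lambda_1$ be normalized arc length on $|z|=1$, let $(z_j)_{j\ge1}$
be a dense sequence of distinct points on $|z|=2$, and put
\[
\nu:=\tfrac12\lambda_1+\sum_{j\ge1}w_j\delta_{z_j},\qquad
0<w_j\le2^{-j^2},\qquad\sum_jw_j=\tfrac12 .
\]
Then $K$ is the union of the two circles. Up to an additive constant $H_\phi$ is the
logarithmic energy \cite[Section 4]{Ber14}, whose only minimizer on $\cP(K)$ is
normalized arc length on the outer circle \cite{ST}. So $H_\phi$ has a positive
infimum on the closed set $\cC$ of measures giving mass at least $1/2$ to the inner
circle.

By the Cauchy--Schwarz inequality, polynomials $p$ of degree at most $k$ satisfy
$|p(z_j)|^2\le4^{k+1}\int|p|^2d\nu$. The probability that $z_j$ is occupied equals
$w_j\sup_p\big(|p(z_j)|^2/\int|p|^2d\nu\big)$, and so is at most
$\min(1,2^{-j^2}4^{k+1})$. The expected number of particles on the outer circle is
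therefore $O(\sqrt k)$, out of $k+1$. Hence $\Gamma_k^\phi(\cC)\to1$, and the
normalized upper bound fails.

\end{document}
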